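\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Hm}{\mathcal H}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\title{Compressed Sensing with Multidimensional Total Variation:\\ The Exact Phase Transition for Piecewise Constant Images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
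We determine how many Gaussian measurements anisotropic total variation minimization needs to recover a piecewise constant image in dimension $d\ge2$. If the image is sampled on a grid of side length $n$, the phase transition lies at $n^{d-1}\bigl(\int_J\sigma(\nu)\,d\Hm^{d-1}+o(1)\bigr)$ measurements. Here $J$ is the jump set, $\nu$ is its normal, and the surface tension $\sigma$ does not depend on the image. We show that $\sigma(\nu)$ is comparable to $\nu_{(1)}\log(e\nu_{(2)}/\nu_{(1)})$, where $\nu_{(1)}\le\nu_{(2)}$ are the two smallest of the numbers $|\nu_i|$. Thus the sampling rate contains no logarithm of the resolution. It is at most proportional to the gradient sparsity $s$, and it can be an arbitrarily small fraction of $s$. The result covers semialgebraic images, including corners and junctions. We also prove that a single Gaussian matrix with $O(s)$ rows stably recovers all $s$-gradient-sparse images with mildly separated jumps. In contrast, isotropic total variation needs at least a multiple of $s\log n$ measurements even for a disc. The proofs split white noise into directional components with small partial sums and reduce the problem to isotonic regression near the jump set.

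\medskip\noindent\textbf{MSC classes.} 94A12, 94A08, 60D05, 62G08.
\end{abstract}

\section{Introduction}

Compressed sensing \cite{CRT,Don} asks how few linear measurements $y=Ax^*$ suffice to reconstruct a structured signal $x^*$ by a tractable method. For an $s$-sparse vector in $\R^N$, a Gaussian matrix $A$ and $\ell^1$-minimization, the answer is known precisely. If $1\ll s\ll N$, failure turns into success at about $2s\log(N/s)$ measurements; see \cite{ALMT}.

The experiment that opens \cite{CRT}, however, is of a different kind. Its signal is the Shepp--Logan phantom, a piecewise constant image with curved edges, and its regularizer is the \emph{total variation} (TV). Let $V=[n]^d$, and let $\nabla$ map $x\in\R^V$ to the vector of all differences $x(p+e_i)-x(p)$ with $p,p+e_i\in V$. \emph{Anisotropic TV minimization} is the program
\begin{equation}\label{TV}\tag{TV}
\min_{x\in\R^V}\|\nabla x\|_1\quad\text{subject to}\quad Ax=y .
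\end{equation}
The known guarantees for $d\ge2$ require $s\cdot\operatorname{PolyLog}(n)$ measurements, where $s$ is the number of non-zero entries of $\nabla x^*$. To our knowledge, the position of the phase transition has not been found for any image with curved edges, even up to a constant factor. This paper answers the following question:
\begin{quote}\itshape
If $x^*$ is the discretization of a piecewise constant image in dimension $d\ge2$, exactly how many Gaussian measurements does \eqref{TV} need to recover it, and how does this number depend on the geometry of the image?
\end{quote}

\subsection{Prior Art}

In one dimension, Cai and Xu \cite{CX} showed that recovery of all $s$-gradient-sparse signals needs about $\sqrt{sn}$ Gaussian measurements. Genzel, M\"arz and Seidel \cite{GMS} then proved that this worst case is not representative. For a discretized piecewise constant function with well-separated jumps, $O(s\log^2n)$ measurements suffice. They argued that TV minimization requires a signal-dependent theory, and asked whether their Haar-based construction of dual vectors extends to more complicated regularizers. Their work is the starting point of ours. Related one-dimensional results appear in \cite{ZXCL,DHL,GLCS}.

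For $d\ge2$, Needell and Ward \cite{NW1,NW2} and Cai and Xu \cite{CX} obtained uniform recovery from $s\cdot\operatorname{PolyLog}(n)$ measurements. The denoising estimates of H\"utter and Rigollet \cite{HR} correspond to the rates $s\log^2n$ for $d=2$ and $s\log n$ for $d\ge3$. A signal-dependent upper bound for general analysis operators is given in \cite{GKM}.

The closest result is due to Chatterjee and Goswami. We state it in terms of the statistical dimension $\delta(x)$ of the TV descent cone, which locates the phase transition (see Subsection~\ref{ss:geometry}).

\begin{theorem}[\cite{CG}]\label{thm:CG}
Let $d=2$.
\begin{enumerate}
\item[(a)] If the level sets of $x$ are $k$ axis-parallel rectangles of bounded aspect ratio, then $\delta(x)=O(k^{5/4}n^{1/2}\log^9n)$.
\item[(b)] If $x$ is the indicator of $\{p_1+p_2>n\}$, then $\delta(x)\gtrsim n$.
\end{enumerate}
\end{theorem}

They expected (b) to extend to discs and other non-rectangular shapes. Zhang \cite{Zha} recently obtained sharp denoising bounds, up to logarithms, for rectangular partitions. Table~\ref{tab} summarizes the situation.

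\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}\hline
Images & Measurements & Source\\\hline\hline
all $s$-gradient-sparse (uniform) & $s\cdot\operatorname{PolyLog}(n)$ & \cite{NW1,NW2,CX}\\
few axis-parallel rectangles, $d=2$ & $\sqrt n\cdot\operatorname{PolyLog}(n)$ & \cite{CG}\\
one diagonal edge, $d=2$ & between $cn$ and $Cn\log^2n$ & \cite{CG,HR}\\\hline
regular piecewise constant & $n^{d-1}(\int_J\sigma(\nu)+o(1))$, sharp & Theorem~\ref{thm:main}\\
separated jumps (uniform) & $O(s)$ & Theorem~\ref{thm:stable}\\\hline
\end{tabular}
\caption{Gaussian sampling rates for \eqref{TV} in dimension $d\ge2$.}\label{tab}
\end{table}

\subsection{Our Contributions and Overview}

\begin{enumerate}
\item[(1)] We locate the phase transition of \eqref{TV}, including its leading constant, for a large class of piecewise constant images in every dimension $d\ge2$ (Theorem~\ref{thm:main}). It is the integral of a surface tension $\sigma$ over the jump set. Theorem~\ref{thm:sigma} gives explicit bounds for $\sigma$ that match up to a universal factor.
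\item[(2)] We prove a non-asymptotic bound for every discrete image (Theorem~\ref{thm:general}). It leads to uniform, stable and robust recovery from $O(s)$ measurements as soon as opposite jumps are $\log^2n$ pixels apart in an averaged sense (Theorem~\ref{thm:stable}).
\item[(3)] We show that the two standard discretizations of TV have different sample complexities. The isotropic one loses at least a factor $\log n$ (Proposition~\ref{prop:iso}).
\end{enumerate}
Section~\ref{s:results} states these results and outlines the method. Section~\ref{s:proofs} contains the proofs.

\subsection{Notation}

Throughout, $d\ge2$ and $n\ge3$. The symbols $\lesssim$ and $\asymp$ hide constants that depend only on $d$. A \emph{universal} constant does not depend on $d$ either. The symbols $O(\cdot)$ and $o(\cdot)$ may depend on all quantities that are held fixed as $n\to\infty$. We write $\|\cdot\|$ for the Euclidean norm, $\one$ for the all-ones vector, $1_I$ for the indicator of $I$, and $t_\pm=\max\{\pm t,0\}$. Moreover, $H_k=\sum_{j\le k}1/j$, the measure $\Hm=\Hm^{d-1}$ is the Hausdorff measure, and
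\[
\Lambda=\log^2n\quad\text{if }d=2,\qquad \Lambda=\log n\quad\text{if }d\ge3 .
\]

The elements of $V$ are \emph{nodes}, and distances between nodes are taken in the $\ell^\infty$-norm. A pair of nodes $f=(p,p+e_i)$ is an \emph{$i$-face}, and $\nabla_fx=x(p+e_i)-x(p)$. An \emph{$i$-line} is a maximal set of nodes that differ only in coordinate $i$. An \emph{$i$-segment} is an interval of an $i$-line. We put $\xi(I)=\sum_{p\in I}\xi(p)$. A \emph{jump} of $x$ is a face with $\nabla_fx\ne0$, its \emph{sign} is $\sign\nabla_fx$, and $s(x)$ is the number of jumps. The letter $g$ always denotes a standard Gaussian vector.

\section{Main Results}\label{s:results}

We first describe the signal model and then state the phase transition. Subsection~\ref{ss:geometry} explains the underlying geometry, Subsection~\ref{ss:stable} treats uniform and stable recovery, and Subsection~\ref{ss:limits} discusses limitations.

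\subsection{Piecewise Constant Images}

Separation of jumps is measured along grid lines, and only on average.

\begin{definition}[Separation energy]\label{def:Gamma}
Number the faces of a line by $1,\dots,n-1$. Let $t_1<\dots<t_r$ be the jumps of $x$ on this line, with signs $\varepsilon_1,\dots,\varepsilon_r$. Put $t_0=0$, $t_{r+1}=n$ and $\varepsilon_0=\varepsilon_{r+1}=0$. Then
\[
\Gamma(x)=\sum_{\text{lines}}\ \sum_{j=0}^r\frac{(\varepsilon_{j+1}-\varepsilon_j)^2}{t_{j+1}-t_j}.
\]
\end{definition}

For a single line, quantities of this type appear in \cite{DHL,GLCS,GMS}. We always have $\Gamma(x)\le4s(x)$. If every jump has distance at least $\ell$ from the ends of its line and from the jumps of opposite sign on it, then $\Gamma(x)\le4s(x)/\ell$.

Now let $X\colon(0,1)^d\to\R$ take finitely many values. Its \emph{jump set} $J\subset[0,1]^d$ is the closure of its set of discontinuities. Its \emph{discretization} is
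\[
x_n(p)=X(y_p),\qquad y_p=(p-\tfrac12\one)/n .
\]

\begin{definition}[Regular image]
We call $X$ \emph{regular} if the following conditions hold.
\begin{enumerate}
\item[(R1)] $J$ is contained in a Lipschitz image of a bounded subset of $\R^{d-1}$.
\item[(R2)] $\Hm$-almost every $y\in J$ has a neighborhood in $(0,1)^d$ on which $X=c_0+c_1\chi$. Here $c_1>0$, and $\chi$ is the indicator of the open or closed region on one side of a $C^1$ hypersurface through $y$. Moreover, if $\nu$ is the unit normal pointing into this region, then for each $u\in\Z^d$ the function $\sign\ip\nu u$ is constant on $J$ near $y$.
\item[(R3)] $\Lambda\,\Gamma(x_n)=o(n^{d-1})$.
\end{enumerate}
\end{definition}

In the last part of (R2), the neighborhood may depend on $u$. The conditions exclude edges that keep oscillating at the pixel scale. They hold for the usual models of images.

\begin{proposition}\label{prop:regular}
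The image $X$ is regular in each of the following cases.
\begin{enumerate}
\item[(a)] Each level set of $X$ is semialgebraic and, up to a set of dimension at most $d-2$, contained in the closure of its interior.
\item[(b)] $X$ is obtained from a fixed image $X_0$ by almost any rotation about the center of the cube. Here $X_0$ is a linear combination of indicators of compact domains in the open inscribed ball, with disjoint $C^{1,\alpha}$ boundaries and $\alpha\in(0,1]$.
\end{enumerate}
\end{proposition}

Case (a) needs no genericity. It includes polygons, regions bounded by splines, and the Shepp--Logan phantom, and it allows corners, cusps and junctions.

\subsection{TV Minimization for Exact Recovery}

The \emph{statistical dimension} of a closed convex cone $K$ is
\[
\delta(K)=\E\|\Pi_Kg\|^2=\E\Bigl(\sup_{v\in K,\ \|v\|\le1}\ip gv\Bigr)^2,
\]
where $\Pi_K$ is the metric projection. For a finite set $P\subset\Z^d$, define the \emph{isotonic cone} and its dimension by
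\[
M(P)=\{v\in\R^P: v(p)\le v(p+e_i)\text{ whenever }p,p+e_i\in P\},\qquad \mu(P)=\delta(M(P)).
\]

\begin{definition}[Surface tension]\label{def:sigma}
For a unit vector $\nu$ and $h\in\{2,4,8,\dots\}$, let $U_{\nu,b}=\{p\in[h]^d:\sum_i|\nu_i|p_i>b\}$. Put
\[
\sigma_h(\nu)=\frac2{h^d}\int_{\|\nu\|_1}^{h\|\nu\|_1}\mu(U_{\nu,b})\,db,\qquad \sigma(\nu)=\lim_{h\to\infty}\sigma_h(\nu).
\]
\end{definition}

Thus $\sigma(\nu)$ is the number of degrees of freedom, per unit area, of isotonic regression on the two sides of a digital hyperplane. The existence of the limit is part of Theorem~\ref{thm:limit}.

\begin{theorem}[Exact phase transition]\label{thm:main}
Let $X$ be regular, let $A\in\R^{m\times V}$ be a standard Gaussian matrix, and put
\[
m_*=n^{d-1}\int_J\sigma(\nu)\,d\Hm .
\]
For every $\epsilon>0$ there is $c>0$ such that the following holds for all large $n$. The probability that $x_n$ is the unique solution of \eqref{TV} with $y=Ax_n$ is
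\[
\text{at least }1-e^{-cn^{d-1}}\ \text{ if }m\ge m_*+\epsilon n^{d-1},\qquad
\text{at most }e^{-cn^{d-1}}\ \text{ if }m\le m_*-\epsilon n^{d-1}.
\]
\end{theorem}

The next result makes the threshold explicit up to a universal factor.

\begin{theorem}[Size of the surface tension]\label{thm:sigma}
Let $\nu_{(1)}\le\nu_{(2)}$ be the two smallest of the numbers $|\nu_1|,\dots,|\nu_d|$. If $\nu_{(1)}=0$, then $\sigma(\nu)=0$. Otherwise, with a universal constant $C$,
\[
\nu_{(1)}H_{\lfloor\nu_{(2)}/\nu_{(1)}\rfloor}\ \le\ \sigma(\nu)\ \le\ \nu_{(1)}\Bigl(\sqrt{\log(\nu_{(2)}/\nu_{(1)})}+C\Bigr)^2 .
\]
\end{theorem}

For comparison, the gradient sparsity of a regular image satisfies
\begin{equation}\label{eq:sparsity}
s(x_n)=n^{d-1}\Bigl(\int_J\|\nu\|_1\,d\Hm+o(1)\Bigr).
\end{equation}
Theorem~\ref{thm:sigma} gives $\sigma(\nu)\le C'\nu_{(2)}\le C'\|\nu\|_1/(d-1)$ with $C'$ universal. So the threshold is asymptotically at most $C's(x_n)/(d-1)$.

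\begin{example}\label{ex}
(1) For a ball or the Shepp--Logan phantom, $m_*/s(x_n)$ converges to a finite positive constant. The same holds for every regular image whose normal has no zero component on a part of $J$ of positive area. This confirms the expected extension of Theorem~\ref{thm:CG}(b) and shows that its order is exact.

(2) For a square tilted by an angle $\theta$, the limit of $m_*/s(x_n)$ is asymptotic to $\theta\log(1/\theta)$ as $\theta\to0$. Hence sparsity does not determine the sampling rate even up to a constant.
\end{example}

\subsection{The Geometry of the Phase Transition}\label{ss:geometry}

Let $\F(x)$ be the set of vectors $w$, indexed by faces, with $\|w\|_\infty\le1$ and $w_f=\sign\nabla_fx$ at all jumps. The directional derivative of $\|\nabla\cdot\|_1$ at $x$ is
\[
T_x(v)=\sum_{f\text{ jump}}\sign(\nabla_fx)\nabla_fv+\sum_{f\text{ no jump}}|\nabla_fv|=\max_{w\in\F(x)}\ip w{\nabla v}.
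\]
The \emph{descent cone} is $D(x)=\{v:T_x(v)\le0\}$, and we write $\delta(x)=\delta(D(x))$. The program \eqref{TV} recovers $x$ uniquely if and only if $\ker A\cap D(x)=\{0\}$.

\begin{proposition}[{\cite[Thm.~7.1]{ALMT}}]\label{prop:ALMT}
Let $t>0$ and $\pi=4\exp\bigl(-t^2/(8\delta(x)+8t)\bigr)$. The event $\ker A\cap D(x)=\{0\}$ has probability at least $1-\pi$ if $m\ge\delta(x)+t$, and at most $\pi$ if $m\le\delta(x)-t$.
\end{proposition}

We prove two results about $\delta(x)$. The first holds for all images at all resolutions. The second, together with Proposition~\ref{prop:ALMT}, immediately gives Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:general}
Every $x\in\R^V$ satisfies $\delta(x)\lesssim1+s(x)+\Lambda\,\Gamma(x)$.
\end{theorem}

\begin{theorem}\label{thm:limit}
The functions $\sigma_h$ converge uniformly on the unit sphere to a continuous function $\sigma$. Every regular image satisfies \eqref{eq:sparsity} and
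\[
\lim_{n\to\infty}\frac{\delta(x_n)}{n^{d-1}}=\int_J\sigma(\nu)\,d\Hm .
\]
\end{theorem}

By \cite{OH}, $\delta(x_n)$ is also the normalized small-noise risk of TV-constrained denoising at $x_n$. Theorem~\ref{thm:limit} therefore determines this risk as well.

Both proofs start from the standard polar inequality
\begin{equation}\label{eq:polar}
\ip\xi v\le\|\xi-\tau\nabla^{\mathsf T}w\|\,\|v\|+\tau T_x(v)\qquad(\tau\ge0,\ w\in\F(x)).
\end{equation}
On a single line, the partial sums of white noise grow like $\sqrt k$. Following them with a dual vector costs a constant on every dyadic scale, which produces a logarithm per jump. For $d\ge2$, a Haar decomposition splits $g$ into $d$ components such that the $i$-th one has partial sums of size only $\sqrt{\log k}$ along $i$-lines. We construct the dual vector separately on each line for the corresponding component. The costs are now summable over the scales, and Theorem~\ref{thm:general} follows.

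For the same reason, the leading term of $\delta(x_n)$ comes from a layer of bounded width around the jumps. There the image is monotone in each coordinate. A descent direction can violate this monotonicity across jumps for free, but it pays for violations elsewhere. In the limit, this forces it to be isotonic on each side of the interface. A tiling by cubes of side $h$ then gives an upper bound with free boundary values and a lower bound with zero boundary values. Lemma~\ref{lem:iso} shows that the two agree as $h\to\infty$.

\subsection{TV Minimization for Stable and Robust Recovery}\label{ss:stable}

For noisy data $y$ with $\|y-Ax^*\|\le\eta$, consider
\begin{equation}\label{TVeta}\tag{TV$_\eta$}
\min_{x\in\R^V}\|\nabla x\|_1\quad\text{subject to}\quad\|Ax-y\|\le\eta .
\end{equation}

\begin{theorem}[Uniform recovery]\label{thm:stable}
There is $c>0$, depending only on $d$, such that a standard Gaussian matrix $A\in\R^{m\times V}$ has the following property with probability at least $1-e^{-m/64}$. For all $x^*,\bar x\in\R^V$ with
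\begin{equation}\label{eq:class}
1+s(\bar x)+\Lambda\,\Gamma(\bar x)\le cm,
\end{equation}
and all $y$ with $\|y-Ax^*\|\le\eta$, every solution $\hat x$ of \eqref{TVeta} satisfies
\[
\|\hat x-x^*\|\lesssim\frac{\sqrt\Lambda\,\|\nabla(x^*-\bar x)\|_1+\eta}{\sqrt m}.
\]
\end{theorem}

In particular, $O(s)$ measurements simultaneously recover all images with at most $s$ jumps and $\Gamma\le4s/\Lambda$. By Example~\ref{ex}, this order cannot be improved in general. Model-based compressed sensing obtains similar rates for connected supports by counting the supports and adapting the algorithm to them \cite{BCDH,HIS}. We use the same counting idea, but the program \eqref{TVeta} is unchanged.

\subsection{Limitations and Possible Refinements}\label{ss:limits}

We have no closed formula for $\sigma$. If the normal has a zero component almost everywhere on $J$, then $m_*=0$, and Theorem~\ref{thm:main} only shows that $o(n^{d-1})$ measurements suffice. Theorem~\ref{thm:CG}(a) is more precise for planar rectangles.

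The restriction to anisotropic TV is essential. Let $\nabla x(p)\in\R^d$ be the vector of forward differences at $p$, with missing differences set to zero. The \emph{isotropic} TV is $\|\nabla x\|_{2,1}=\sum_p\|\nabla x(p)\|$.

\begin{proposition}\label{prop:iso}
Let $X$ be regular. Suppose that, on a part of $J$ of positive area, $\nu$ is not a multiple of a vector in $\{0,1\}^d$. Then there is $c>0$ such that, for all large $n$, the closed descent cone of $\|\nabla\cdot\|_{2,1}$ at $x_n$ has statistical dimension at least $c\,s(x_n)\log n$.
\end{proposition}

We do not claim that the power of the logarithm is sharp.

\section{Conclusion and Outlook}

In dimension at least two, the Gaussian sample complexity of anisotropic TV minimization is, to leading order, a local and additive functional of the edges of the image. Curvature, junctions and jump heights do not enter. In the plane, Theorem~\ref{thm:sigma} has a simple interpretation. A straight edge with $k$ horizontal and $l$ vertical steps costs a number of measurements comparable to $\log\binom{k+l}{k}$, the entropy of the staircases with the same endpoints and the same total variation.

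This carries the signal-dependent approach of \cite{GMS} over to images. It would be interesting to evaluate $\sigma$ exactly in an oblique direction, and to find the second-order term of $\delta(x_n)$, where we expect curvature to appear.

\section{Proofs}\label{s:proofs}

\subsection{Proof of Proposition~\ref{prop:regular}}

(a) We use standard facts on semialgebraic sets from \cite{BCR}. The set $J$ is compact and semialgebraic, of dimension at most $d-1$. By the Yomdin--Gromov lemma \cite{Bur}, it is a finite union of Lipschitz images of cubes of dimension at most $d-1$. This gives (R1).

By stratification, there is a closed semialgebraic set $\Sigma$ of dimension at most $d-2$ with the following property. Near each point of $J\setminus\Sigma$, the set $J$ is a $C^1$ hypersurface in $(0,1)^d$, and $X$ is constant on $J$ and on each side of it. After enlarging $\Sigma$, the hypothesis ensures that the value on $J$ equals the value on one side. The values on the two sides then differ. For each $u$, the semialgebraic function $\sign\ip\nu u$ is locally constant outside a set of dimension at most $d-2$. This gives (R2).

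For (R3), fix a direction $i$. For $z\in(0,1)^{d-1}$, consider the line in direction $i$ above $z$. On it, $X$ has a uniformly bounded number of maximal intervals of constancy. Let $\rho(z)$ be the smallest of their lengths. If $\rho(z)=0$, the line meets $\Sigma$ or is tangent to $J\setminus\Sigma$. By Sard's theorem, such $z$ form a null set. Hence the measure of $\{\rho\le t\}$ tends to zero as $t\to0$, and so does its inradius. The inradius is a semialgebraic function of $t$, so it is at most $Ct^\beta$ for some $C\ge1$ and $\beta\in(0,1]$.

Take $t=n^{-1/2}$ and $r=Ct^\beta$. The boundary of $\{\rho\le t\}$ has dimension at most $d-2$ and complexity independent of $t$. It is therefore covered by $O(r^{2-d})$ balls of radius $r$ \cite[Ch.~5]{YC}. The balls with the same centers and radius $2r$ cover $\{\rho\le t\}$. So only $O(rn^{d-1})$ grid lines lie above this set, and each contributes $O(1)$ to $\Gamma(x_n)$. Every other line contributes $O(n^{-1/2})$. Thus $\Gamma(x_n)=O(n^{d-1-\beta/2})$.

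(b) Condition (R1) is clear, and $s(x_n)=O(n^{d-1})$. By Fubini's theorem, almost every rotation satisfies
\[
\int_J|\ip\nu u|^{-1/2}\,d\Hm<\infty\qquad\text{for all }u\in\Z^d\setminus\{0\}.
\]
Then $\ip\nu u\ne0$ almost everywhere, which gives (R2).

The terms of $\Gamma(x_n)$ with $t_{j+1}-t_j\ge\sqrt n$ sum to $O(n^{d-3/2})$. For large $n$, every other term comes from two nearby jumps of opposite sign on an $i$-line. Apply Rolle's theorem to a local defining function of $J$ and use H\"older continuity. This shows that $|\nu_i|\le Cn^{-\alpha/2}$ on the part of $J$ within distance $2/n$ of the sample points of these jumps. These parts have area at least $cn^{1-d}$ and bounded overlap. By Markov's inequality, $\Hm\{|\nu_i|\le Cn^{-\alpha/2}\}=O(n^{-\alpha/4})$. So there are $O(n^{d-1-\alpha/4})$ such terms, and (R3) follows.\qed

\subsection{Proof of Theorem~\ref{thm:general}}

On each line, let $\lambda_0,\dots,\lambda_n$ be the piecewise linear interpolation of the values $\lambda_{t_j}=\varepsilon_j$ from Definition~\ref{def:Gamma}. Interpolating signs in this way is a known device in TV denoising; see \cite{OG}. It defines a vector $\lambda\in\F(x)$ with
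\begin{equation}\label{eq:lambda}
\sum_{\text{lines}}\sum_{k=1}^n(\lambda_k-\lambda_{k-1})^2=\Gamma(x),\qquad\|\nabla^{\mathsf T}\lambda\|^2\le d\,\Gamma(x).
\end{equation}

\subsubsection{Step 1: Construction of a Dual Vector}

\begin{lemma}\label{lem:dual}
Let $\xi^{(1)},\dots,\xi^{(d)}\in\R^V$, where $\xi^{(i)}$ sums to zero on each $i$-line. Let $\tau=2\max|\xi^{(i)}(I)|$, the maximum being over all $i$ and all $i$-segments $I$. For an $i$-face $f$, let $Y_f=\max|I|^{-1/3}|\xi^{(i)}(I)|$, the maximum being over the $i$-segments that begin or end at $f$. Then there is $w\in\F(x)$ with
\[
\Bigl\|\sum_i\xi^{(i)}-\tau\nabla^{\mathsf T}w\Bigr\|^2\lesssim\sum_{f\text{ jump}}Y_f^2+\tau^2\,\Gamma(x).
\]
\end{lemma}

\begin{proof}
We may assume $\tau>0$. Fix an $i$-line, and let $Z_k$ be the sum of $\xi^{(i)}$ over its first $k$ nodes. Then $Z_0=Z_n=0$ and $|Z_k|\le\tau/2$. With $t$ ranging over the jumps on this line, put
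\[
\underline Z_k=\max\Bigl\{-\frac\tau2,\ \max_t\bigl(Z_t-Y_t|k-t|^{1/3}\bigr)\Bigr\},\qquad
\overline Z_k=\min\Bigl\{\frac\tau2,\ \min_t\bigl(Z_t+Y_t|k-t|^{1/3}\bigr)\Bigr\}.
\]
We have $-\tau/2\le\underline Z\le Z\le\overline Z\le\tau/2$, and $\underline Z=Z=\overline Z$ at the jumps. The increments of $k\mapsto|k|^{1/3}$ are square summable. Hence the squared increments of $\underline Z$ and $\overline Z$ sum to at most $C\sum_tY_t^2$. Define
\[
\phi=\lambda_+(\underline Z+\tau)+\lambda_-(\overline Z-\tau),\qquad w=(\phi-Z)/\tau .
\]
Each $\phi_k$ is a convex combination of $0$, $\underline Z_k+\tau$ and $\overline Z_k-\tau$. All three lie within distance $\tau$ of $Z_k$, so $|w|\le1$. Moreover, $w_0=w_n=0$, and $w$ equals the sign at each jump.

The contribution of this line to the residual at its $k$-th node is
\[
(Z_k-Z_{k-1})-\tau(w_{k-1}-w_k)=\phi_k-\phi_{k-1}.
\]
Its absolute value is at most $|\underline Z_k-\underline Z_{k-1}|+|\overline Z_k-\overline Z_{k-1}|+\frac32\tau|\lambda_k-\lambda_{k-1}|$. Each node lies on $d$ lines, so the claim follows from \eqref{eq:lambda}.
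\end{proof}

\subsubsection{Step 2: Directional Splitting of the Noise}

Fix an offset $a\in\Z$. For $0\le j\le\bar\jmath=\lfloor\log_2n\rfloor$, cut $[n]$ behind each node $t$ with $t\equiv a\pmod{2^j}$ and $2^j\le t\le n-2^j$. These partitions are nested. The first consists of singletons, the last is trivial, and the intervals of level $j$ have between $2^j$ and $3\cdot2^j$ nodes.

Let $E_j$ be the orthogonal projection that averages over the intervals of level $j$. For an interval $I$ with $k$ nodes,
\begin{equation}\label{eq:haar}
\|E_j1_I\|^2\le k^22^{-j},\qquad\|(E_j-E_{j+1})1_I\|^2\le\min\{12\cdot2^j,\ k^22^{-j}\}.
\end{equation}
For the bound $12\cdot 2^j$, note that $(E_j-E_{j+1})1_I$ is bounded by $1$ and supported on two intervals of level $j+1$.

On $V$ we allow a different offset in each coordinate. Products of intervals of level $j$ are called \emph{cells of level $j$}. For $0\le j<\bar\jmath$ and $i\in[d]$, let
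\[
P_{j,i}=E_{j+1}^{\otimes(i-1)}\otimes(E_j-E_{j+1})\otimes E_j^{\otimes(d-i)} .
\]
These are the successive differences in a decreasing chain of orthogonal projections. Hence the vectors $P_{j,i}g$ are independent. They sum to $g-\bar g$, where $\bar g$ is the projection of $g$ onto the constants.

The next lemma allows us to remove the fine scales on a set $W$. This will be used for Theorem~\ref{thm:limit}.

\begin{lemma}\label{lem:split}
Let $h=2^{j_0}\le n$, and let $W$ be a possibly empty union of cells of level $j_0$. Put
\[
g_W=1_W\bigl(g-E_{j_0}^{\otimes d}g\bigr),\qquad
\xi^{(i)}=\sum_{j<j_0}1_{V\setminus W}P_{j,i}g+\sum_{j\ge j_0}P_{j,i}g .
\]
Then $g=\bar g+g_W+\sum_i\xi^{(i)}$, and Lemma~\ref{lem:dual} applies with $\E\tau^2\lesssim\Lambda$ and $\E Y_f^2\lesssim1$. If $W$ contains all nodes within distance $h$ of the endpoints of $f$, then $\E Y_f^2\lesssim h^{-1/6}\log(2h)$.
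\end{lemma}

\begin{proof}
For $j<j_0$, the projection $P_{j,i}$ commutes with multiplication by $1_W$. So every summand of $\xi^{(i)}$ lies in the range of some $P_{j,i}$ and sums to zero on $i$-lines. For an $i$-segment $I$ with $k$ nodes, \eqref{eq:haar} gives
\[
\Var\xi^{(i)}(I)\le\sum_j\|P_{j,i}1_I\|^2\le\sum_j2^{-j(d-1)}\min\{12\cdot2^j,k^22^{-j}\}\lesssim
\begin{cases}\log(2k),&d=2,\\1,&d\ge3.\end{cases}
\]
There are at most $dn^{d+1}$ segments, so the Gaussian maximal inequality gives $\E\tau^2\lesssim\Lambda$. Bounding a maximum by a sum, we get
\[
\E Y_f^4\lesssim\sum_{k\ge1}k^{-4/3}\log^2(2k)\lesssim1 .
\]
If $I\subset W$, only the levels $j\ge j_0$ contribute, and the variance is at most $2k^2/h^2$. Under the last hypothesis this gives
\[
\E Y_f^4\lesssim\sum_{k\le h}k^{-4/3}(k/h)^4+\sum_{k>h}k^{-4/3}\log^2(2k)\lesssim h^{-1/3}\log^2(2h).\qedhere
\]
\end{proof}

Take $W=\emptyset$ and note that $\E\|\bar g\|^2=1$. We obtain random $\tau\ge0$ and $w\in\F(x)$ with
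\begin{equation}\label{eq:certificate}
\E\|g-\tau\nabla^{\mathsf T}w\|^2\lesssim1+s(x)+\Lambda\,\Gamma(x),\qquad\E\tau^2\lesssim\Lambda .
\end{equation}
Together with \eqref{eq:polar}, this proves Theorem~\ref{thm:general}.\qed

\subsection{Proof of Theorem~\ref{thm:limit}}

Fix $h=2^{j_0}\ge2$ and put $Q=[h]^d$. We first let $n\to\infty$ and then $h\to\infty$.

\subsubsection{Step 1: Boundary Conditions for Isotonic Cones}

Put $M^\pm(P)=M(P)\cap\{\pm v\ge0\}$ and $\mu^\pm(P)=\delta(M^\pm(P))$. The statistical dimension is monotone under inclusion and additive over products. By dropping constraints, we see that $\mu$ and $\mu^\pm$ are subadditive over partitions of $P$. Furthermore,
\begin{equation}\label{eq:pm}
\mu(P)\le\mu^+(P)+\mu^-(P).
\end{equation}
Indeed, $\|\Pi_Kg\|^2=\sup_{v\in K}(2\ip gv-\|v\|^2)$, and each $v\in M(P)$ is the orthogonal sum of $v_+\in M^+(P)$ and $-v_-\in M^-(P)$.

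We use two known results. A segment $I$ with $k$ nodes has $\mu(I)=H_k$ and $\mu^\pm(I)=H_k/2$ \cite[Sec.~3 and App.~D]{ALMT}. Also, $\mu([r]^2)\le C\log^8(2r)$; this is \cite[Thm.~2.1]{CGS} for the zero signal. Slicing into planes, as in \cite{HWCS}, gives
\begin{equation}\label{eq:cube}
\mu([r]^d)\lesssim r^{d-2}\log^8(2r).
\end{equation}

A set $U\subset Q$ is an \emph{up-set} if $1_U\in M(Q)$. It \emph{cuts} a set that meets both $U$ and $Q\setminus U$. Let $L_i$ be the union of the $i$-lines of $Q$ that are contained in $U$. This is again an up-set. Put
\[
U^\circ=U\setminus(L_1\cup\dots\cup L_d),\qquad\mu^0(U)=\mu^-(U^\circ).
\]

\begin{lemma}\label{lem:iso}
Every up-set $U\subset Q$ satisfies $\mu(U)\lesssim h^{d-1}$ and
\[
0\le\mu(U)-\mu^0(U)\lesssim h^{d-3/2}\log^8(2h).
\]
\end{lemma}

\begin{proof}
Extension by zero embeds $M^-(U^\circ)$ into $M(U)$, so $\mu^0(U)\le\mu(U)$.

Arrange the dyadic subcubes of side $r$ in chains in direction $\one$. The set $U$ cuts at most one cube in each chain, hence at most $d(h/r)^{d-1}$ cubes in total. For a power of two $k\le h$, let $U_k$ be the union of the dyadic cubes of side $k$ contained in $U$. This is an up-set. Partition it into maximal dyadic cubes. Each of them is $Q$ or has a parent that is cut by $U$. So \eqref{eq:cube} gives
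\begin{equation}\label{eq:whitney}
\mu(U_k)\lesssim\sum_{r=k,2k,\dots,h}(h/r)^{d-1}r^{d-2}\log^8(2r)\lesssim h^{d-1}k^{-1}\log^8(2k).
\end{equation}
The case $k=1$ is the first assertion.

Partition $U\setminus U_k$ into the sets
\[
G=U^\circ\setminus U_k,\qquad B_i=L_i\setminus(U_k\cup L_1\cup\dots\cup L_{i-1}),\quad i\in[d].
\]
Extension by zero shows that $\mu^-(G)\le\mu^0(U)$ and $\mu^+(U)\le\mu(Q)$.

The set $B_i$ is a difference of up-sets, so it meets each $i$-line in a segment. The $i$-lines contained in $U$ are indexed by an up-set of $[h]^{d-1}$. A node of $B_i$ lies on such a line, whereas its dyadic cube of side $k$ contains a node outside $U$. Hence this up-set cuts the projection of that cube. By the count above in dimension $d-1$, the set $B_i$ meets at most $(d-1)(h/k)^{d-2}k^{d-1}$ of the $i$-lines. Thus $\mu(B_i)\lesssim kh^{d-2}H_h$.

By \eqref{eq:pm} and subadditivity,
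\[
\mu(U)\le\mu(Q)+\mu^0(U)+\mu(U_k)+\sum_i\mu(B_i).
\]
Now use \eqref{eq:cube} and \eqref{eq:whitney} with $k\asymp\sqrt h$.
\end{proof}

Define $\sigma_h^0$ like $\sigma_h$, with $\mu^0$ in place of $\mu$. Uniformly on the unit sphere, we have shown that
\begin{equation}\label{eq:gap}
\sigma_h\lesssim1,\qquad0\le\sigma_h-\sigma_h^0\lesssim h^{-1/2}\log^8(2h).
\end{equation}

\subsubsection{Step 2: Counting Local Patterns}

Call an open ball $B\subset(0,1)^d$ that meets $J$ a \emph{chart} if $X=c_0+c_1\chi$ on $B$ as in (R2), and the following hold for every $u\in\Z^d$ with $\|u\|_\infty\le h$:
\begin{itemize}
\item $\sign\ip\nu u$ is constant on $J\cap B$;
\item if $\ip\nu u\ge0$, then $\chi$ is non-decreasing in direction $u$ on $B$.
\end{itemize}
Every point at which (R2) holds lies in a chart. To see this, write $J$ locally as a graph. In suitable coordinates, $\chi$ is the indicator of $\{\rho>0\}$ or $\{\rho\ge0\}$, where $\rho(z)=z_d-\varphi(z_1,\dots,z_{d-1})$. The gradient of $\rho$ is everywhere a positive multiple of the normal at a nearby point of $J$. So $\partial_u\rho$ has the sign of $\ip\nu u$ on a small ball.

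The points of $J$ that lie in no chart therefore form a compact null set $K$. Put $K^\epsilon=\{y\in J:\dist(y,K)\le\epsilon\}$, so that $\Hm(K^\epsilon)\to0$ as $\epsilon\to0$. By (R1) and \cite[Thm.~3.2.39]{Fed}, the $(d-1)$-dimensional Minkowski content of a closed set $K'\subset J$ equals $\Hm(K')$. Consequently, for fixed $r\ge1$,
\begin{equation}\label{eq:mink}
\limsup_{n\to\infty}n^{1-d}\,\#\{p:\dist(y_p,K')\le r/n\}\lesssim r\,\Hm(K').
\end{equation}

Call a node $p$ \emph{good} if the closed $\ell^\infty$-ball of radius $2n^{-1/2}$ about $y_p$ lies in a chart. Finitely many charts cover the closure of $J\setminus K^\epsilon$. Hence, for large $n$, a node with $\dist(y_p,J)\le r/n$ is good or satisfies $\dist(y_p,K^\epsilon)\le r/n$. By \eqref{eq:mink},
\begin{equation}\label{eq:good}
\#\{p\text{ not good}:\dist(y_p,J)\le r/n\}=o(n^{d-1})\quad\text{for each fixed }r .
\end{equation}

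If $q+Q\subset V$, the \emph{pattern} $U(q)$ is the set of $p\in Q$ at which $x_n(q+p)$ is maximal. The next lemma is a fixed-grid version of a formula that is known for randomly shifted grids; compare \cite{KR}.

\begin{lemma}\label{lem:pattern}
Let $\psi$ be a real function on the subsets of $Q$ with $\psi(\emptyset)=\psi(Q)=0$, and put $\bar\psi(\nu)=\int_\R\psi(\{p\in Q:\ip\nu p>b\})\,db$. If $\zeta$ is smooth with compact support in a chart, or if $\zeta\equiv1$, then
\[
n^{1-d}\sum_q\zeta(y_q)\psi(U(q))\longrightarrow\int_J\zeta\,\bar\psi(\nu)\,d\Hm .
\]
\end{lemma}

\begin{proof}
In a chart, the ordering of the numbers $\ip\nu p$, $p\in Q$, including ties, does not depend on the point of $J$. Choose $p_0,\dots,p_r\in Q$ representing the distinct values in increasing order. Let $\psi_k=\psi(\{p:\ip\nu p\ge\ip\nu{p_k}\})$. If the window lies in the chart, then $\chi(y_{q+p})$ is a non-decreasing function of $\ip\nu p$. Hence
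\[
\psi(U(q))=\sum_{k=1}^r\psi_k\bigl(\chi(y_{q+p_k})-\chi(y_{q+p_{k-1}})\bigr).
\]
Multiply by $n^{1-d}\zeta(y_q)$ and sum by parts. The resulting Riemann sums converge to
\[
-\sum_k\psi_k\int\chi\,\partial_{p_k-p_{k-1}}\zeta=\int_J\zeta\sum_k\psi_k\ip\nu{p_k-p_{k-1}}\,d\Hm=\int_J\zeta\,\bar\psi(\nu)\,d\Hm .
\]

For $\zeta\equiv1$, take a finite sum $\zeta'$ of functions of the first kind, with $0\le\zeta'\le1$ and $\zeta'=1$ near the closure of $J\setminus K^\epsilon$. A window on which $x_n$ is not constant lies within distance $O(1/n)$ of $J$. So, by \eqref{eq:mink}, the contribution of $1-\zeta'$ to either side is asymptotically at most a constant times $\Hm(K^\epsilon)$. Let $\epsilon\to0$.
\end{proof}

Let $\psi(U)$ be the number of $i$ for which exactly one of $\one$ and $\one+e_i$ lies in $U$. Then $\bar\psi(\nu)=\|\nu\|_1$. Lemma~\ref{lem:pattern} and \eqref{eq:good} give \eqref{eq:sparsity}.

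We need two further choices of $\psi$. Suppose that $\emptyset\ne U\ne Q$ and that some coordinate reflections turn $U$ into an up-set $U'$. This up-set is unique, since a set that is both increasing and decreasing in a coordinate does not depend on that coordinate. The point reflection $U''=(h+1)\one-(Q\setminus U')$ is also an up-set, and $\mu(U'')=\mu(Q\setminus U')$. Put
\[
\Psi(U)=\mu(U')+\mu(U''),\qquad\Psi^0(U)=\mu^0(U')+\mu^0(U''),
\]
and let both functions vanish on all other sets. For almost every $b$, the set $U'=U_{\nu,b}$ has $U''=U_{\nu,(h+1)\|\nu\|_1-b}$. Lemma~\ref{lem:pattern} therefore gives
\begin{equation}\label{eq:average}
\frac{n^{1-d}}{h^d}\sum_q\Psi(U(q))\to\int_J\sigma_h(\nu)\,d\Hm,\qquad
\frac{n^{1-d}}{h^d}\sum_q\Psi^0(U(q))\to\int_J\sigma_h^0(\nu)\,d\Hm .
\end{equation}

\subsubsection{Step 3: The Lower Bound}

Consider a cube $q+Q$ that contains a good node and on which $x_n$ is not constant. After reflecting coordinates, $U=U(q)$ is an up-set, and all jumps that touch the cube are positive. Take $v\in M^-(U^\circ)$, place it on the cube, and extend it by zero.

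We claim that $\nabla_fv\ge0$ for every face $f=(p,p')$ that is not a jump. We use the coordinates of $Q$. If $p'\notin U^\circ$, then $v(p')=0\ge v(p)$. If $p'\in U^\circ$, then $p'$ is not the first node of any line of $Q$, so $p\in Q$. Since $f$ is not a jump, $p\in U$. Since the $L_i$ are up-sets, $p\in U^\circ$, and the claim follows. By telescoping along lines,
\[
T_{x_n}(v)=\sum_f\nabla_fv=0 .
\]
So $v\in D(x_n)$. The symmetry $(p,x,v)\mapsto(-p,-x,-v)$ gives the same conclusion for a copy of $M^-((U'')^\circ)$ supported on the other side of the interface.

For each $n$, choose the residue class of $q$ modulo $h$ that maximizes the sum of $\Psi^0(U(q))$. Its cubes are disjoint. By \eqref{eq:good}, those without a good node contribute $o(n^{d-1})$ to the sum. The convex cone $D(x_n)$ contains the product of the cones just constructed on the other cubes. By \eqref{eq:average},
\begin{equation}\label{eq:lower}
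\liminf_{n\to\infty}n^{1-d}\delta(x_n)\ge\int_J\sigma^0_h(\nu)\,d\Hm .
\end{equation}

\subsubsection{Step 4: The Upper Bound}

Now choose the residue class that minimizes the sum of $\Psi(U(q))$, and use it as the offset in Lemma~\ref{lem:split}. Let $W$ be the union of the cells of level $j_0$ that contain a good node within distance $h$ of an endpoint of a jump. For large $n$, all these cells are cubes $q+Q$ from the chosen class. By \eqref{eq:mink},
\begin{equation}\label{eq:W}
\limsup_{n\to\infty}n^{1-d}|W|\lesssim h\,\Hm(J).
\end{equation}

The function $N(\xi)=\sup\{\ip\xi v:v\in D(x_n),\ \|v\|\le1\}$ is sublinear. Hence
\begin{equation}\label{eq:three}
N(g)\le\|\bar g\|+N\Bigl(\sum_i\xi^{(i)}\Bigr)+N(g_W).
\end{equation}

\emph{The directional components.} By \eqref{eq:good}, the last hypothesis of Lemma~\ref{lem:split} holds for all but $o(n^{d-1})$ jumps. Lemmas~\ref{lem:dual} and~\ref{lem:split}, together with \eqref{eq:polar}, \eqref{eq:sparsity} and (R3), give
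\begin{equation}\label{eq:far}
\limsup_{n\to\infty}n^{1-d}\,\E N\Bigl(\sum_i\xi^{(i)}\Bigr)^2\lesssim h^{-1/6}\log(2h)\,\Hm(J).
\end{equation}

\emph{Descent directions are almost isotonic on $W$.} Let $R$ be a cell of $W$. It contains a good node. So there are signs $\varepsilon_{R,i}\in\{\pm1\}$ such that every jump in direction $i$ within distance $\sqrt n$ of $R$ has sign $\varepsilon_{R,i}$. Let $\mathcal N_R$ be the set of faces inside $R$ that are not jumps. For an $i$-face $f\in\mathcal N_R$, write $\varepsilon_f=\varepsilon_{R,i}$.

For any face $f$, let $r_f$ be its distance to the nearest jump on its line, and put
\[
\lambda'_f=\lambda_f\,(1-r_f/\sqrt n)_+ .
\]
Then $\lambda'\in\F(x_n)$ and $\|\nabla^{\mathsf T}\lambda'\|^2\lesssim\Gamma(x_n)+s(x_n)/\sqrt n$. The number $\lambda_f$ vanishes or has the sign of the nearest jump on its line. Therefore $\varepsilon_f\lambda'_f\ge0$ on $\mathcal N_R$. For $v\in D(x_n)$ with $\|v\|\le1$, we have
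\[
0\ge T_{x_n}(v)=\ip{\nabla^{\mathsf T}\lambda'}v+\sum_{f\text{ no jump}}\bigl(|\nabla_fv|-\lambda'_f\nabla_fv\bigr).
\]
All summands are non-negative, and those with $f\in\mathcal N_R$ are at least $(\varepsilon_f\nabla_fv)_-$. Hence
\begin{equation}\label{eq:almost}
\sum_R\sum_{f\in\mathcal N_R}(\varepsilon_f\nabla_fv)_-\le\|\nabla^{\mathsf T}\lambda'\| .
\end{equation}

\emph{The local component.} Let $K_R=\{u\in\R^R:\varepsilon_f\nabla_fu\ge0\text{ for }f\in\mathcal N_R\}$, and let $u_R$ be the projection of $g|_R$ onto $K_R$. By Moreau's decomposition, there are numbers $\alpha_f\ge0$ such that
\[
\ip{g|_R-u_R}{v|_R}=-\sum_{f\in\mathcal N_R}\alpha_f\,\varepsilon_f\nabla_fv\qquad\text{for all }v .
\]
By Carath\'eodory's theorem, we may assume that the functionals with $\alpha_f>0$ are linearly independent. For fixed $h$ there are finitely many such systems, so $\alpha_f\le C_h\|g\|_\infty$.

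The identity also shows that $u_R$ and $g|_R$ have the same mean. So $g_W|_R$ is the sum of $g|_R-u_R$ and the centered version of $u_R$, whose norm is at most $\|u_R\|$. With \eqref{eq:almost} we obtain
\[
N(g_W)\le\Bigl(\sum_R\|u_R\|^2\Bigr)^{1/2}+C_h\|g\|_\infty\|\nabla^{\mathsf T}\lambda'\| .
\]
Since $\E\|g\|_\infty^2\lesssim\log n$, the last term has second moment $o(n^{d-1})$ by (R3).

If $x_n$ is not constant on $R=q+Q$, then $K_R$ is isometric to $M(U')\times M(Q\setminus U')$ for $U=U(q)$. In this case $\E\|u_R\|^2=\Psi(U(q))$. Otherwise $\E\|u_R\|^2=\mu(Q)$. By \eqref{eq:average}, \eqref{eq:cube} and \eqref{eq:W},
\[
\limsup_{n\to\infty}n^{1-d}\,\E N(g_W)^2\le\int_J\sigma_h(\nu)\,d\Hm+Ch^{-1}\log^8(2h)\,\Hm(J).
\]
Insert this and \eqref{eq:far} into \eqref{eq:three}. Minkowski's inequality and $\sigma_h\lesssim1$ give
\begin{equation}\label{eq:upper}
\limsup_{n\to\infty}n^{1-d}\delta(x_n)\le\int_J\bigl(\sigma_h(\nu)+Ch^{-1/13}\bigr)\,d\Hm,
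\end{equation}
where $C$ depends only on $d$.

\subsubsection{Step 5: Passing to the Limit}

Let $X$ be the indicator of a half-space through the center of the cube, with normal $\nu$. It is regular by Proposition~\ref{prop:regular}. Applying \eqref{eq:lower} and \eqref{eq:upper} to it shows that
\[
\sigma_{h'}^0(\nu)\le\sigma_h(\nu)+Ch^{-1/13}\qquad\text{for all }h,h'.
\]
Put $\sigma=\sup_{h'}\sigma_{h'}^0$. Then $\sigma_h^0\le\sigma\le\sigma_h+Ch^{-1/13}$. By \eqref{eq:gap}, both $\sigma_h^0$ and $\sigma_h$ converge uniformly to $\sigma$. Each $\sigma_h$ is continuous by dominated convergence, so $\sigma$ is continuous. For a general regular image, let $h\to\infty$ in \eqref{eq:lower} and \eqref{eq:upper}.\qed

\subsection{Proof of Theorem~\ref{thm:sigma}}

By symmetry, assume $0\le\nu_1\le\dots\le\nu_d$. We use $\sigma=\lim\sigma_h^0$ and note that $\mu^0(\emptyset)=\mu^0(Q)=0$. All constants in this subsection are universal.

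\emph{Lower bound.} Let $\nu_1>0$. Consider a $1$-line of $Q$ whose other coordinates are at least $2$. For all $b$ in an interval of length $(h-1)\nu_1-\nu_2$, its first node has $\ip\nu p\le b$ and its last node has $\ip\nu p\ge b+\nu_2$. The line then meets the slab $\{b<\ip\nu p\le b+\nu_2\}$ in a segment $I$ with at least $\lfloor\nu_2/\nu_1\rfloor$ nodes.

If $p\in I$ and $j\ge2$, then $p-e_j\in Q\setminus U_{\nu,b}$. Hence $I\subset U_{\nu,b}^\circ$, and extension by zero embeds $M^-(I)$ into $M^-(U^\circ_{\nu,b})$. The segments on different lines are disjoint, so
\[
\sigma_h^0(\nu)\ge2h^{-d}(h-1)^{d-1}\bigl((h-1)\nu_1-\nu_2\bigr)\cdot\tfrac12H_{\lfloor\nu_2/\nu_1\rfloor}.
\]
Let $h\to\infty$.

\emph{Upper bound.} Let $L=2^a\le h=2^{j_0}$. For an up-set $U$, let $r_i$ be the number of $i$-lines that it cuts. We claim that
\begin{equation}\label{eq:aniso}
\sqrt{\mu^0(U)}\le\sqrt{r_1}\,\bigl(\sqrt{H_L/2}+C\bigr)+C\sqrt{r_2/L}.
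\end{equation}

On each plane in the directions $1$ and $2$, split the noise with aspect ratio $L$. With the dyadic averaging operators $E_j$ on $[h]$, we have $g=\xi+\xi'$, where
\[
\xi=\Bigl(E_{j_0}\otimes E_{j_0-a}+\sum_{j<j_0}(E_j-E_{j+1})\otimes E_{(j-a)_+}\Bigr)g,\qquad
\xi'=\sum_{j<j_0-a}E_{a+j+1}\otimes(E_j-E_{j+1})\,g .
\]
The summands are again mutually orthogonal projections of $g$. By \eqref{eq:haar},
\begin{align*}
\Var\xi(I)&\le CL\log(2|I|/L)&&\text{for $1$-segments with }|I|\ge L,\\
\Var\xi'(I)&\le CL^{-1}\log(2|I|)&&\text{for $2$-segments}.
\end{align*}
Since $\xi=\E[g\mid\xi]$, Jensen's inequality gives $\E\Phi(\xi)\le\E\Phi(g)$ for every convex $\Phi$.

Let $v\in-M^-(U^\circ)$, extended by zero. It vanishes on all lines that $U$ does not cut. On a cut line it vanishes outside $U$, and its values on $U$ form a sequence $v_1\ge v_2\ge\dots\ge0$. We index $\xi$ and $\xi'$ along the line in the same way. Suppose that $z_1+\dots+z_k\le Y\varphi_k$ for all $k$, where $Y\ge0$ and $\varphi_0=0$. Summing by parts twice gives
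\begin{equation}\label{eq:abel}
\sum_kz_kv_k\le Y\sum_k(\varphi_k-\varphi_{k-1})v_k\le Y\Bigl(\sum_k(\varphi_k-\varphi_{k-1})^2\Bigr)^{1/2}\Bigl(\sum_kv_k^2\Bigr)^{1/2}.
\end{equation}

On a cut $2$-line, use \eqref{eq:abel} with $z=\xi'$ and $\varphi_k=k^{1/3}$. As in Lemma~\ref{lem:split}, the smallest admissible $Y$ satisfies $\E Y^2\le C/L$.

On a cut $1$-line, treat the first $L$ terms separately. They sum to at most $Y'(\sum_kv_k^2)^{1/2}$, where $Y'$ is the norm of the projection of $(\xi_k)_{k\le L}$ onto the non-negative non-increasing sequences. By Jensen's inequality, $\E Y'^2\le H_L/2$. For the remaining terms, use \eqref{eq:abel} with
\[
z_k=\xi_k1_{\{k>L\}},\qquad\varphi_k=\sqrt L\,\min\{k/L,(k/L)^{1/3}\}.
\]
The squared increments of $\varphi$ sum to at most $4/3$. For an integer $t\ge1$, split the partial sums at $tL$. Use the variance bound for the first part, and the inequalities of Jensen and Doob for the second. This gives
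\[
\E\max_{tL<k\le(t+1)L}|z_1+\dots+z_k|^4\le CL^2\log^2(2t).
\]
Hence $\E Y^4\le C\sum_tt^{-4/3}\log^2(2t)\le C$.

Summing over the cut lines with the Cauchy--Schwarz inequality, and then using Minkowski's inequality, proves \eqref{eq:aniso}.

For $U=U_{\nu,b}$ we have $\int r_i\,db\le h^d\nu_i$. Taking $L^2(db)$-norms in \eqref{eq:aniso} and letting $h\to\infty$ yields
\[
\sqrt{\sigma(\nu)}\le\sqrt{\nu_1}\,\bigl(\sqrt{H_L}+C\bigr)+C\sqrt{\nu_2/L}.
\]
If $\nu_1=0$, let $L\to\infty$. Otherwise, take $\nu_2/\nu_1\le L<2\nu_2/\nu_1$.\qed

\subsection{Proof of Theorem~\ref{thm:stable}}

The separation energy also limits the number of sign patterns.

\begin{lemma}\label{lem:count}
For $t\ge1$, the images with $s(x)+\Gamma(x)\log n\le t$ have at most $e^{Ct}$ different sign patterns $\sign\nabla x$, where $C$ depends only on $d$.
\end{lemma}

\begin{proof}
Call two jumps adjacent if they lie on a common unit square of the grid. Call the resulting connected classes \emph{clusters}. Let $B_S$ be the smallest box containing the endpoints of a cluster $S$. Its sides have at most $|S|+1$ nodes. At most $s(x)/(n-1)$ clusters have $|S|\ge n-1$. Call the others \emph{small}.

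We first show that every small cluster satisfies
\begin{equation}\label{eq:cluster}
\|1_{B_S}\nabla^{\mathsf T}\lambda\|\ge1 .
\end{equation}
The restriction of $\nabla x$ to $S$, extended by zero, has zero circulation around each unit square. So it equals $\nabla z$ for some $z\in\R^V$. Since $d\ge2$ and no side of $B_S$ is full, $V\setminus B_S$ is connected. We may therefore assume $z=0$ there. Let $P\subset B_S$ be a non-empty one of the sets $\{z>0\}$ and $\{z<0\}$, and let $\partial P$ be the set of faces with exactly one endpoint in $P$. Then $|\ip{\nabla^{\mathsf T}\lambda}{1_P}|=|\partial P|$. A node of $P$ is determined by its $1$-line and its $2$-line, and each of these contains a face of $\partial P$. Hence $|P|\le|\partial P|^2$, and \eqref{eq:cluster} follows from the Cauchy--Schwarz inequality.

Go through the small clusters in order of increasing size. Select a cluster if its box is disjoint from all boxes selected before. By \eqref{eq:cluster} and \eqref{eq:lambda}, at most $d\,\Gamma(x)$ clusters are selected. The box of any other small cluster $S$ meets the box of a selected cluster of size at most $|S|$. So the two can be joined by a grid path of length at most $C|S|$.

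All endpoints of jumps thus lie in a set of at most $Cs(x)$ nodes with at most $k=d\,\Gamma(x)+s(x)/(n-1)$ connected components. Encode each component by a root and a walk around a spanning tree. Since $k\log n\lesssim t$, there are at most $e^{Ct}$ such sets. Each supports at most $e^{Ct}$ sign patterns.
\end{proof}

We may assume $cm\ge1$. Put $\rho=\sqrt{cm/\Lambda}$. For $\bar x$ satisfying \eqref{eq:class}, let
\[
\mathcal T=\{v:\|v\|=1,\ T_{\bar x}(v)\le\rho\}.
\]
This set depends only on the sign pattern of $\nabla\bar x$. By \eqref{eq:polar} and \eqref{eq:certificate}, its Gaussian width $\omega=\E\sup_{v\in\mathcal T}\ip gv$ satisfies $\omega\lesssim\sqrt{cm}$.

Gordon's theorem \cite[Thm.~9.21]{FR} states that $\inf_{v\in\mathcal T}\|Av\|\ge\sqrt{m-1}-\omega-u$ with probability at least $1-e^{-u^2/2}$. Take $u=\sqrt m/4$ and apply a union bound with Lemma~\ref{lem:count}. If $c$ is small enough, then with probability at least $1-e^{-m/64}$, we have $\|Av\|\ge\sqrt m/4$ on all these sets simultaneously.

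On this event, let $v=\hat x-x^*$. By convexity and the minimality of $\hat x$,
\[
T_{\bar x}(v)\le\|\nabla(\bar x+v)\|_1-\|\nabla\bar x\|_1\le2\|\nabla(x^*-\bar x)\|_1 .
\]
So either $\|v\|\le2\|\nabla(x^*-\bar x)\|_1/\rho$, or $v/\|v\|\in\mathcal T$. In the second case, $\|v\|\le4\|Av\|/\sqrt m\le8\eta/\sqrt m$.\qed

\subsection{Proof of Proposition~\ref{prop:iso}}

Constants in this proof may depend on $X$. We first show that a slight blur lowers the isotropic TV by an amount of order $n^{d-1}$.

Take $h=4$, and choose a point $y\in J$ in a chart whose normal $\nu$ is not a multiple of a vector in $\{0,1\}^d$. The discrete gradient at the origin of the indicator of $\{\ip\nu p>b\}$ is
\[
\gamma(b)=\bigl(1_{\{\nu_i>b\}}-1_{\{0>b\}}\bigr)_{i\in[d]}.
\]
This is a right-continuous step function with values in $\pm\{0,1\}^d$ and integral $\nu$. So $\gamma(b_1)$ and $\gamma(b_2)$ are linearly independent for two of its breakpoints $b_1,b_2\in\{0,\nu_1,\dots,\nu_d\}$. Write $b_1-b_2=\ip\nu u$ with $u\in\{-1,0,1\}^d$. For all $b$ slightly above $b_1$, the gradients at $0$ and at $u$ are linearly independent. By Lemma~\ref{lem:pattern}, each fixed neighborhood of $y$ contains at least $cn^{d-1}$ sample points $y_p$ for which $\nabla x_n(p)$ and $\nabla x_n(p+u)$ are linearly independent.

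Let $\zeta$ be smooth and compactly supported in the chart, with $0\le\zeta\le\frac12$ and $\zeta=\frac12$ near $y$. Put $v(p)=\zeta(y_p)(x_n(p+u)-x_n(p))$. Then $\|v\|^2=O(n^{d-1})$, and
\[
\nabla(x_n+v)(p)=(1-\zeta(y_p))\nabla x_n(p)+\zeta(y_p)\nabla x_n(p+u)
\]
up to errors of size $O(1/n)$ at $O(n^{d-1})$ nodes. Summation by parts gives
\[
\sum_p\zeta(y_p)\bigl(\|\nabla x_n(p+u)\|-\|\nabla x_n(p)\|\bigr)=O(n^{d-2}).
\]
The gradients take finitely many values. So the triangle inequality is strict by a fixed amount at the nodes found above. For large $n$, it follows that
\[
\|\nabla(x_n+v)\|_{2,1}\le\|\nabla x_n\|_{2,1}-c'n^{d-1}.
\]

Let $P$ be the set of nodes carrying the $t=\lfloor c'n^{d-1}/(2d)\rfloor$ largest entries of $g$. Since $\|\nabla1_P\|_{2,1}\le2dt$, the vector $v+1_P$ lies in the isotropic descent cone. Its norm is at most $Cn^{(d-1)/2}$. Dividing $V$ into $t$ groups of almost equal size and taking the maximum in each, we get
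\[
\E\ip g{v+1_P}=\E\,g(P)\ge c\,t\sqrt{\log n}.
\]
The statistical dimension is therefore at least $cn^{d-1}\log n$. By \eqref{eq:sparsity}, this proves the claim.\qed

\begin{thebibliography}{ALMT14}\small
\bibitem[ALMT14]{ALMT} D.~Amelunxen, M.~Lotz, M.~B.~McCoy, J.~A.~Tropp. Living on the edge: phase transitions in convex programs with random data. \emph{Inf. Inference} 3 (2014).
\bibitem[BCDH10]{BCDH} R.~G.~Baraniuk, V.~Cevher, M.~F.~Duarte, C.~Hegde. Model-based compressive sensing. \emph{IEEE Trans. Inf. Theory} 56 (2010).
\bibitem[BCR98]{BCR} J.~Bochnak, M.~Coste, M.-F.~Roy. \emph{Real Algebraic Geometry}. Springer, 1998.
\bibitem[Bur08]{Bur} D.~Burguet. A proof of Yomdin--Gromov's algebraic lemma. \emph{Israel J. Math.} 168 (2008).
\bibitem[CX15]{CX} J.-F.~Cai, W.~Xu. Guarantees of total variation minimization for signal recovery. \emph{Inf. Inference} 4 (2015).
\bibitem[CRT06]{CRT} E.~J.~Cand\`es, J.~Romberg, T.~Tao. Robust uncertainty principles: exact signal reconstruction from highly incomplete frequency information. \emph{IEEE Trans. Inf. Theory} 52 (2006).
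\bibitem[CG21]{CG} S.~Chatterjee, S.~Goswami. New risk bounds for 2D total variation denoising. \emph{IEEE Trans. Inf. Theory} 67 (2021). arXiv:1902.01215.
\bibitem[CGS18]{CGS} S.~Chatterjee, A.~Guntuboyina, B.~Sen. On matrix estimation under monotonicity constraints. \emph{Bernoulli} 24 (2018). arXiv:1506.03430.
\bibitem[DHL17]{DHL} A.~S.~Dalalyan, M.~Hebiri, J.~Lederer. On the prediction performance of the Lasso. \emph{Bernoulli} 23 (2017).
\bibitem[Don06]{Don} D.~L.~Donoho. Compressed sensing. \emph{IEEE Trans. Inf. Theory} 52 (2006).
\bibitem[Fed69]{Fed} H.~Federer. \emph{Geometric Measure Theory}. Springer, 1969.
\bibitem[FR13]{FR} S.~Foucart, H.~Rauhut. \emph{A Mathematical Introduction to Compressive Sensing}. Birkh\"auser, 2013.
\bibitem[GKM21]{GKM} M.~Genzel, G.~Kutyniok, M.~M\"arz. $\ell^1$-analysis minimization and generalized (co-)sparsity: when does recovery succeed? \emph{Appl. Comput. Harmon. Anal.} 52 (2021).
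\bibitem[GMS20]{GMS} M.~Genzel, M.~M\"arz, R.~Seidel. Compressed sensing with 1D total variation: breaking sample complexity barriers via non-uniform recovery. arXiv:2001.09952.
\bibitem[GLCS20]{GLCS} A.~Guntuboyina, D.~Lieu, S.~Chatterjee, B.~Sen. Adaptive risk bounds in univariate total variation denoising and trend filtering. \emph{Ann. Statist.} 48 (2020).
\bibitem[HWCS19]{HWCS} Q.~Han, T.~Wang, S.~Chatterjee, R.~J.~Samworth. Isotonic regression in general dimensions. \emph{Ann. Statist.} 47 (2019).
\bibitem[HIS15]{HIS} C.~Hegde, P.~Indyk, L.~Schmidt. A nearly-linear time framework for graph-structured sparsity. \emph{ICML}, 2015.
\bibitem[HR16]{HR} J.-C.~H\"utter, P.~Rigollet. Optimal rates for total variation denoising. \emph{COLT}, 2016.
\bibitem[KR06]{KR} M.~Kiderlen, J.~Rataj. On infinitesimal increase of volumes of morphological transforms. \emph{Mathematika} 53 (2006).
\bibitem[NW13a]{NW1} D.~Needell, R.~Ward. Stable image reconstruction using total variation minimization. \emph{SIAM J. Imaging Sci.} 6 (2013).
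\bibitem[NW13b]{NW2} D.~Needell, R.~Ward. Near-optimal compressed sensing guarantees for total variation minimization. \emph{IEEE Trans. Image Process.} 22 (2013).
\bibitem[OG21]{OG} F.~Ortelli, S.~van de Geer. Prediction bounds for higher order total variation regularized least squares. \emph{Ann. Statist.} 49 (2021).
\bibitem[OH16]{OH} S.~Oymak, B.~Hassibi. Sharp MSE bounds for proximal denoising. \emph{Found. Comput. Math.} 16 (2016).
\bibitem[YC04]{YC} Y.~Yomdin, G.~Comte. \emph{Tame Geometry with Application in Smooth Analysis}. Lecture Notes in Math. 1834, Springer, 2004.
\bibitem[ZXCL15]{ZXCL} B.~Zhang, W.~Xu, J.-F.~Cai, L.~Lai. Precise phase transition of total variation minimization. arXiv:1509.04376.
\bibitem[Zha26]{Zha} T.~Zhang. Elementwise error, risk, and level-set geometry for two-dimensional total variation denoising. arXiv:2611.40270.
\end{thebibliography}
\end{document}
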